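# Effective Hamiltonians with Optimal Remainders for Magnetic Bloch Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We construct effective Hamiltonians for an isolated group of magnetic Bloch bands in slowly varying fields. The Bloch bundle may be nontrivial and the potentials may be unbounded. The remainder is $e^{-c/\epsilon}$ for analytic fields and $e^{-c\epsilon^{-1/s}}$ for Gevrey fields of order $s$. If the bands are isolated by spectral gaps, it is $e^{-c/\epsilon}$ for all smooth fields with bounded derivatives. These rates are optimal up to the constants. For a single band of any Chern class we obtain a scalar effective Hamiltonian even when the perturbation contains a constant magnetic field, a case left open by Freund and Teufel.*

## 1. Introduction

Dimassi, Guillot and Ralston [4] associated with a simple magnetic Bloch band an approximate isometry that intertwines a two-scale form of the perturbed operator with an effective Hamiltonian, up to any power of the adiabatic parameter $\epsilon$. They assumed that the perturbing potentials are bounded and that the Bloch bundle is trivial (their Assumption B). Freund and Teufel [5] removed the second hypothesis in two dimensions, with remainder $O(\epsilon^\infty)$. Their intertwining map does not exist for perturbations by a constant magnetic field.

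In §3 we remove both hypotheses, in any dimension and on the physical Hilbert space. We also bound the remainder by an explicit function of the regularity of the fields. In §4 we show that this bound cannot be improved.

The proof has two main ingredients. First, we subtract from the Hamiltonian a scalar operator that follows the bands. This turns the gap at each quasi-momentum into a true spectral gap, and the commutator with the subtracted operator then behaves like a slow time derivative. Second, we rescale the position operator on the Bloch bundle so that the bundle carries the same projective representation of the lattice as the perturbed crystal. Earlier work is discussed further in §5.

## 2. Preliminaries

Let $\Gamma\subset\mathbb R^d$ be a lattice with basis $e_1,\dots,e_d$ and dual lattice $\Gamma^*$, and let $\mathbb T=\mathbb R^d/\Gamma^*$. In $\mathcal H=L^2(\mathbb R^d)$ consider
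$$H_0=(-i\partial_x+\tfrac12\omega x)^2+V(x).$$
Here $V$ is smooth, real and $\Gamma$-periodic, and $\omega$ is a real antisymmetric matrix with $e_j\cdot\omega e_l\in2\pi\mathbb Z$. The operators $f\mapsto e^{ie_j\cdot\omega x/2}f(x-e_j)$ commute with each other and with $H_0$. They generate a unitary representation $T_\gamma$ of $\Gamma$.

Let $E_1(k)\le E_2(k)\le\cdots$ be the eigenvalues of $H_0$ on functions satisfying $T_\gamma\psi=e^{-ik\cdot\gamma}\psi$, and put $E_0=-\infty$. Fix $I=\{m,\dots,m'\}$.

**Assumption A.** *$E_{m-1}(k)<E_m(k)$ and $E_{m'}(k)<E_{m'+1}(k)$ for all $k$.*

For $m=m'$ this is Assumption A of [4]. We call the group of bands *gapped* if $E_l(k)\ne E_{l'}(k')$ for all $k,k'$ and all $l\in I$, $l'\notin I$. Otherwise we call it *overlapping*.

The eigenspaces with index in $I$ form a smooth Hermitian bundle $\mathcal V$ over $\mathbb T$. The Floquet–Bloch transformation maps $L^2(\mathbb T;\mathcal V)$ isometrically onto the range of a projection $\Pi_0$ in $\mathcal H$. It exchanges Sobolev regularity in $k$ with polynomial decay in $x$. It identifies $T_\gamma$ with multiplication by $e^{-ik\cdot\gamma}$, which we also denote by $T_\gamma$.

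We use two standard descriptions of $\mathcal V$. First, $\mathcal V$ is isomorphic to the range of a smooth family $q(k)$ of orthogonal projections in some $\mathbb C^{n_0}$. If $\mathcal V$ is trivial, one can take $q=1$. For a single band in dimension $d\le3$, one can take $n_0=2$.

Second, if $\mathcal V$ is a line bundle, it has a Hermitian connection $\nabla$ of constant curvature, since a closed 2-form on $\mathbb T$ differs from its mean by an exact form. With $Q_j=i\nabla_j$ we then have
$$[Q_j,k_l]=i\delta_{jl},\qquad [Q_j,Q_l]=i\theta_{jl},\tag{1}$$
where commutators with $k$ are computed on the covering space. The real antisymmetric matrix $\theta$ vanishes exactly when $\mathcal V$ is trivial. The operator $e^{i\xi\cdot Q}$ is parallel transport from $k-\xi$ to $k$. For a function $g$ on $\mathbb R^d\times\mathbb T$ and a smooth section $f$, Weyl quantization is given by the oscillatory integral
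$$(g^w(Q,k)f)(k)=(2\pi)^{-d}\iint e^{-ix\cdot\xi}g(x,k-\xi/2)\,(e^{i\xi\cdot Q}f)(k)\,d\xi\,dx.\tag{2}$$

## 3. Main Result

Let $A$ and $W$ be smooth and real, put $B_{jl}=\partial_jA_l-\partial_lA_j$, and define
$$H_\epsilon=p^2+V(x)+W(\epsilon x),\qquad p=-i\partial_x+\tfrac12\omega x+A(\epsilon x).$$
Fix a sequence $M_n$ with $M_0=1\le M_1$ such that $M_n/n!$ is log-convex.

**Assumption F.** *For each $n\ge1$, the derivatives of order $n-1$ of the components of $B$ and $\nabla W$ are bounded by $M_n$.*

Then $H_\epsilon$ is essentially self-adjoint on $C_0^\infty$, see [6]. Set
$$r(t)=\min_{n\ge1}M_nt^n.$$
Any fields that are bounded with all their derivatives satisfy Assumption F for some sequence, and always $r(t)=O(t^\infty)$. For $M_n=C^n(n!)^s$, $s\ge1$, the quantity $-\log r(t)$ is comparable to $t^{-1/s}$ as $t\to0$.

We give two choices of the space $\mathcal K$ on which the effective Hamiltonian is built. In both, $\mathcal K^\infty$ denotes the elements that are smooth in $k$. A *symbol* is a family $h(y,k,\epsilon)$ with an asymptotic expansion $\sum\epsilon^jh_j$ in $C_b^\infty(\mathbb R^d\times\mathbb T)$.

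**Case I (no further hypothesis).** Let $\mathcal K=\ell^2(\Gamma;\mathbb C^{n_0})\simeq L^2(\mathbb T;\mathbb C^{n_0})$, with position operator $X=x$. On both $\mathcal K$ and $\mathcal H$ put
$$S_\gamma=\exp\Big(-i\int_0^1\gamma\cdot A(\epsilon x-t\epsilon\gamma)\,dt\Big)T_\gamma .$$
For matrix-valued $h=\sum h^\gamma(y)e^{-ik\cdot\gamma}$ define
$$\operatorname{Op}(h)=\sum_\gamma h^\gamma(\epsilon x-\epsilon\gamma/2)S_\gamma .$$
This is the gauge-covariant form of the substitution $k\mapsto k+A(y)$. Let $q_\epsilon$ be the spectral projection of $\operatorname{Op}(q)$ for $(1/2,\infty)$. In this case we set $a=0$.

**Case II (a single band, and $A(y)=\frac12by+a(y)$ with $b$ a constant antisymmetric matrix and $a\in C_b^\infty$).** Let $\mathcal K=L^2(\mathbb T;\mathcal V)$ and $q=q_\epsilon=1$. Put
$$\sigma=(1+\epsilon\theta b)^{1/2},\quad u=\epsilon b(1+\sigma)^{-1},\quad X=\sigma^{-1}Q,\quad K=k+uX.\tag{3}$$
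Define $f^w(X,K)$ by (2) with $g(x,k)=f(\sigma^{-1}x,k+u\sigma^{-1}x)$. For scalar $h$ set $\operatorname{Op}(h)=h^w(\epsilon X,K)$.

**Theorem 1.** *Let Assumptions A and F hold. In either case there are, for small $\epsilon>0$, an operator $P_\epsilon:\mathcal K\to\mathcal H$ with $P_\epsilon^*P_\epsilon=q_\epsilon$ and a Hermitian symbol $h\sim\sum\epsilon^jh_j$ such that*
$$H_{\rm eff}=q_\epsilon\operatorname{Op}(h+W)q_\epsilon$$
*is essentially self-adjoint on $q_\epsilon\mathcal K^\infty$, and*
$$\|H_\epsilon P_\epsilon-P_\epsilon H_{\rm eff}\|\le r(C\epsilon),\qquad \|x_jP_\epsilon-P_\epsilon X_j\|\le C.\tag{4}$$
*If the bands are gapped, $r(C\epsilon)$ can be replaced by $e^{-c/\epsilon}$, whatever the sequence $M_n$. For a single band all the $h_j$ are scalar, and $h_0=E_m(k+a(y))$.*

The symbol $h$ itself is scalar in Case II, and also in Case I for a trivial line bundle with $n_0=1$. By Duhamel's formula,
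$$\|e^{-itH_\epsilon}P_\epsilon-P_\epsilon e^{-itH_{\rm eff}}\|\le |t|\,r(C\epsilon).$$
So for analytic fields, or for gapped bands, the effective dynamics is valid for exponentially long times. Truncating $h$ after $\epsilon^Nh_N$ gives an error $O(\epsilon^{N+1})$, as in [4].

**Proof.** Case I is gauge covariant, so we may use the radial gauge there. In both cases every derivative of $A$ then grows at most linearly. Constants are independent of $\epsilon$ and, in Steps 3 and 4, of $N$. Put
$$\Phi(y;v,w)=\iint_{s,t\ge0,\ s+t\le1}v\cdot B(y+\epsilon sv+\epsilon tw)w\,ds\,dt .$$
By Stokes' theorem, $\epsilon\Phi(\epsilon x;v,w)$ is the circulation of $A(\epsilon\,\cdot)$ around the triangle $x$, $x+v$, $x+w$.

*Step 1. Sums of local operators.* Let $\mathcal E=\mathcal H\oplus\mathcal K$. We regard operators between the summands as operators on $\mathcal E$, and write $X$ for $x\oplus X$ and $\hat W$ for $W(\epsilon x)\oplus\operatorname{Op}(W)$.

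Let $\mathcal E^n$ be the common domain of the products of at most $n$ components of $X$, and let $\mathcal E^{-n}$ be its dual. These weighted or Sobolev spaces do not depend on $\epsilon$. Let $\mathcal L$ be the Fréchet space of operators bounded from $\mathcal E^{-n}$ to $\mathcal E^n$ for all $n$.

For $\alpha\in\Gamma$ we define a unitary operator $\tau_\alpha$ on $\mathcal E$. In Case I it is $\exp(-i\int_{[\alpha,x]}A(\epsilon\,\cdot))T_\alpha$ on both summands. In Case II it is
$$\tau_\alpha=e^{i\epsilon\alpha\cdot bx/2}T_\alpha\ \oplus\ e^{-i\alpha\cdot\tilde K},\qquad \tilde K=k-uQ .$$
The matrix $u$ is antisymmetric, $1+\theta u=\sigma$, and $2u+u\theta u=\epsilon b$. Hence (1) gives
$$[X_j,\tilde K_l]=i\delta_{jl},\qquad[K_j,\tilde K_l]=0,\qquad[\tilde K_j,\tilde K_l]=-i\epsilon b_{jl}.$$
Therefore $\tau_\alpha f^w(X,K)\tau_\alpha^*=f^w(X-\alpha,K)$. Moreover, $\tau_\alpha\tau_\beta=e^{i\epsilon\alpha\cdot b\beta/2}\tau_{\alpha+\beta}$ *on both summands*. This is the purpose of (3).

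In both cases we thus have
$$\tau_\alpha^*X\tau_\alpha=X+\alpha,\qquad \tau_\alpha^*\tau_{\alpha+\beta}=c_{\alpha\beta}\,t_\beta(\epsilon\alpha,\epsilon).$$
Here $c_{\alpha\beta}$ is a number of modulus one, and $t_\beta(y,\epsilon)$ equals $e^{i\epsilon\Phi(y;x,\beta)}T_\beta$ in Case I and $\tau_\beta$ in Case II. Note that $t_\beta(y,0)=T_\beta$ and $t_\beta^*Xt_\beta=X+\beta$. Each $(y,\epsilon)$-derivative of $t_\beta$ or $t_\beta^*$ maps $\mathcal E^{n+n'}$ to $\mathcal E^n$ for some $n'$, with norm polynomially bounded in $\beta$, uniformly in $(y,\epsilon)$.

Conjugation $T\mapsto\tau_\alpha^*T\tau_\alpha$ replaces $A(\epsilon x)$, in $p$ and in $S_\gamma$, by $\mathsf A(\epsilon\alpha,\epsilon x)$, where
$$\mathsf A(y,v)=-\int_0^1tB(y+tv)v\,dt\ \ \text{(Case I)},\qquad \mathsf A(y,v)=\tfrac12bv+a(y+v)\ \ \text{(Case II)}.\tag{5}$$
In both cases $\mathsf A(y,0)=a(y)$.

For a family $L_\alpha=L_{\alpha,\epsilon}$ bounded in $\mathcal L$, put
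$$\Sigma(L)=\sum_{\alpha\in\Gamma}\tau_\alpha L_\alpha\tau_\alpha^* ,$$
and let $\mathcal B$ be the set of these $\epsilon$-dependent operators. Call the family *classical* if $L_\alpha\sim\sum\epsilon^jL^j(\epsilon\alpha)$ in $\mathcal L$, uniformly in $\alpha$, with $L^j\in C_b^\infty(\mathbb R^d;\mathcal L)$. Let $\mathcal A$ be the set of sums of classical families. The *leading part* of $T=\Sigma(L)\in\mathcal A$ is
$$T^\circ(y)=\sum_\beta T_\beta L^0(y)T_\beta^* .$$
It commutes with all $T_\gamma$. Choose $\chi\in C_0^\infty$ with $\sum_\alpha\chi(\cdot-\alpha)=1$. Then $\hat\chi=\chi^w(X)$ is a classical family and $\Sigma(\hat\chi)=1$.

**Lemma 1.**

(a) *$\mathcal B$ consists of the uniformly bounded operators whose iterated commutators with the $X_j$ are each uniformly bounded. They preserve every $\mathcal E^n$.*

(b) *$\mathcal A$ is a $*$-algebra, and $T\mapsto T^\circ$ is a well-defined $*$-homomorphism with kernel $\epsilon\mathcal A$. If $T\in\mathcal A+\epsilon^n\mathcal B$ for all $n$, then $T\in\mathcal A$. If $T\in\epsilon\mathcal A$ and $f$ is holomorphic near $0$, then $f(T)\in\mathcal A$ for small $\epsilon$.*

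(c) *$[\hat W,\mathcal A]\subset\epsilon\mathcal A$.*

(d) *If $h$ is a symbol, then $\operatorname{Op}(h)\in\mathcal A$, and its leading part is multiplication by $h_0(y,\cdot)$. Every operator on $\mathcal K$ in $\bigcap_n\epsilon^n\mathcal B$ equals $\operatorname{Op}(h)$ for some $h\sim0$.*

*Proof.* (a) Iterating the identity
$$\beta_j\,Lt_\beta^*L'=Lt_\beta^*X_jL'-LX_jt_\beta^*L'$$
shows that $Lt_\beta^*L'$ decreases rapidly in $\beta$, in the topology of $\mathcal L$, for $L,L'$ in a bounded set. By the Cotlar–Stein lemma, $\Sigma(L)$ converges strongly and is uniformly bounded. Also $[X_j,\Sigma(L)]=\Sigma([X_j,L])$.

Conversely, if $T$ has bounded iterated commutators, then $\tau_\alpha^*T\tau_\alpha$ is uniformly bounded on each $\mathcal E^n$. So $T$ is the sum of the bounded family $\tau_\alpha^*T\tau_\alpha\hat\chi$, which we call canonical.

(b) For $T=\Sigma(L)$ we have $T\,\Sigma(L')=\Sigma(L'')$, where
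$$L''_\alpha=\tau_\alpha^*T\tau_\alpha L'_\alpha=\sum_\beta t_\beta L_{\alpha+\beta}t_\beta^*L'_\alpha.\tag{6}$$
This family is bounded when $L$ and $L'$ are. Suppose $L_\alpha=L(\epsilon\alpha)$ and $L'_\alpha=L'(\epsilon\alpha)$ with $L,L'\in C_b^\infty$. The general term of (6) is then the value at $y=\epsilon\alpha$ of the smooth function $t_\beta L(y+\epsilon\beta)t_\beta^*L'(y)$ of $(y,\epsilon)$.

This function decreases rapidly in $\beta$, and each of its derivatives grows at most polynomially. By interpolation the derivatives also decrease rapidly. Taylor's formula in $\epsilon$ now shows that $L''$ is classical whenever $L$ and $L'$ are, with leading coefficient $T^\circ(y)L'^0(y)$.

In particular, the canonical family of $T\in\mathcal A$ is classical, with leading coefficient $T^\circ(y)\hat\chi|_{\epsilon=0}$. This coefficient determines $T^\circ$, since $\sum_\beta T_\beta\hat\chi T_\beta^*=1$ at $\epsilon=0$. The coefficients of a classical family are unique, because $\epsilon\Gamma$ becomes dense. This proves all assertions except the last. For the last, the power series and (a) give $f(T)\in\mathcal B$. Applying this to the Taylor remainders of $f$ gives $f(T)\in\mathcal A+\epsilon^n\mathcal B$ for all $n$.

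(d) In Case I the first assertion follows by inserting (5) in the canonical family and using Taylor's formula. For the second, the equation $T=\operatorname{Op}(h)$ prescribes $h^\gamma$ on $\epsilon(\Gamma-\gamma/2)$, with values $O(\epsilon^\infty\langle\gamma\rangle^{-\infty})$. Interpolate these values by bump functions of width comparable to $\epsilon$. Each derivative costs only a factor $\epsilon^{-1}$.

In Case II, the elements of $\mathcal L$ acting on $\mathcal K$ are the operators with smooth kernel. Formula (2) maps $\mathcal S(\mathbb R^d\times\mathbb T)$ continuously into these. It has a continuous right inverse: lift the kernel to the covering space, multiply by a test function of $k-k'$ whose $\Gamma^*$-translates sum to one, divide by the parallel transport, and take the Fourier transform in $k-k'$. The change of variables (3) and its inverse act on $\mathcal S$ smoothly in $\epsilon$. Both assertions now follow from
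$$\Sigma\big(f_\alpha^w(X,K)\big)=\operatorname{Op}\Big(\sum_\alpha f_\alpha(y/\epsilon-\alpha,k)\Big).$$
For the first, take $f_\alpha(x,k)=h(\epsilon\alpha+\epsilon x,k,\epsilon)\chi(x)$. For the second, apply the right inverse to the canonical family.

(c) The same decomposition shows that $\hat W-\sum_\alpha W(\epsilon\alpha)\tau_\alpha\hat\chi\tau_\alpha^*\in\epsilon\mathcal A$. The commutator of this last sum with $\Sigma(L)$ is the sum of the family
$$\sum_\beta\big(W(\epsilon\alpha+\epsilon\beta)-W(\epsilon\alpha)\big)\,[t_\beta\hat\chi t_\beta^*,L_\alpha].$$
By the argument used for (6), this is $\epsilon$ times a classical family. ∎

*Step 2. Flattening the bands.* Choose real trigonometric polynomials $\mu$ and $\nu$ such that
$$E_{m-1}<\mu-\nu<E_m\le E_{m'}<\mu+\nu<E_{m'+1}.$$
If the bands are gapped, take them constant. Let $\hat\mu,\hat\nu$ be the self-adjoint operators on $\mathcal H$ obtained by replacing $e^{-ik\cdot\gamma}$ with $S_\gamma$. For $z$ in a thin closed annulus around the unit circle, write
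$$H_\epsilon=F_z+G_z,\qquad F_z=p^2+V-\hat\mu-z\hat\nu,\qquad G_z=W(\epsilon x)+\hat\mu+z\hat\nu .$$
By (5), $f(\epsilon x)S_\gamma\in\mathcal A$ for $f\in C_b^\infty$. Its leading part $f(y)e^{-i\gamma\cdot a(y)}T_\gamma$ commutes with every leading part acting on $\mathcal H$. With Lemma 1(c), this gives $[G_z,T]\in\epsilon\mathcal A$ for every $T\in\mathcal A$ acting on $\mathcal H$.

The operator $F_z^0=H_0-\mu(k)-z\nu(k)$ is invertible. By commuting with $x$, one sees that its inverse preserves polynomial weights, also as a map into the domain of $H_0$. Put $e_y=e^{ia(y)\cdot x}$ and
$$L_\alpha=e_{\epsilon\alpha}^*(F_z^0)^{-1}e_{\epsilon\alpha}\chi .$$
By (5), the operators $\Sigma(L)$, $p_j\Sigma(L)$ and $F_z\Sigma(L)$ lie in $\mathcal A$, and the last has leading part $1$. So $F_z$ is surjective for small $\epsilon$, and so is $F_z^*=F_{\bar z}$.

Hence $R_z=F_z^{-1}$ exists. By Lemma 1(b), $R_z$, $p_jR_z$ and $R_zp_j$ lie in $\mathcal A$, with expansions that are uniform and continuous in $z$, and $R_z^\circ=e_y^*(F_z^0)^{-1}e_y$. By elliptic regularity $R_z$ preserves $\mathcal S(\mathbb R^d)$. All identities in Steps 2–4 are computed on that space.

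Write $\oint$ for $-\frac1{2\pi i}\int_{|z|=1}dz$, and set
$$\bar R=\oint R_z,\qquad\Omega_0=\bar R\hat\nu,\qquad\Omega_0'=1-\Omega_0 .$$
The family $R_z\hat\nu$ satisfies the resolvent identity, so the usual computation with two circles gives $\Omega_0^2=\Omega_0$. We have $\Omega_0\in\mathcal A$, with leading part $e_y^*\Pi_0e_y$. Furthermore,
$$\Theta:=[H_\epsilon,\Omega_0]=\oint\big([G_z,R_z\hat\nu]-R_z[\hat\nu,F_z]\big).\tag{7}$$
Direct computation gives
$$\begin{gathered}{}[W(\epsilon x),p_j]=i\epsilon\,(\partial_jW)(\epsilon x),\qquad [S_\gamma,p_j]=\epsilon\int_0^1\big(B(\epsilon x-t\epsilon\gamma)\gamma\big)_j\,dt\ S_\gamma,\\ S_\gamma S_\beta=e^{i\epsilon\Phi(\epsilon x;-\gamma,-\gamma-\beta)}S_{\gamma+\beta}.\end{gathered}\tag{8}$$
Thus $[\hat\nu,F_z]\in\epsilon(\mathcal A+\sum_jp_j\mathcal A)$, and $\Theta\in\epsilon\mathcal A$.

*Step 3. Iterated commutators.* Let $\mathcal H_1$ be the form domain of $p^2$ and $\mathcal H_{-1}$ its dual. For an operator between any two of $\mathcal H_1,\mathcal H,\mathcal H_{-1}$, put
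$$\|T\|_*=\sup_{|\zeta|\le c_0}\|e^{\zeta\cdot x}Te^{-\zeta\cdot x}\|.$$
Since $F_z-p^2$ is bounded, $R_z:\mathcal H_{-1}\to\mathcal H_1$ is uniformly bounded. Conjugation by $e^{\zeta\cdot x}$ changes $F_z:\mathcal H_1\to\mathcal H_{-1}$ by $O(|\zeta|)$. So $\|R_z\|_*\le C$ if $c_0$ is small; this is the Combes–Thomas argument. By Cauchy's estimates and Lemma 1(a), operators on $\mathcal H$ with $\|T\|_*\le C$ lie in $\mathcal B$.

Let $\Gamma_0$ be the finite set of frequencies of $\mu$ and $\nu$. We write $\mathcal D$ for any of the derivations $[W(\epsilon x),\cdot\,]$ and $[S_\gamma,\cdot\,]$, $\gamma\in\Gamma_0$, and $\mathcal D^n$ for any product of $n$ of them. Put $\lambda_N=(M_N/N!)^{1/N}$. This sequence is nondecreasing.

**Lemma 2.** *If $\epsilon N\lambda_N\le1$, then for $1\le n\le N$ and $\gamma\in\Gamma_0$,*
$$\|\mathcal D^np_j\|_*+\|\mathcal D^nS_\gamma\|_*\le(C\epsilon\lambda_N)^nn!\qquad\text{on }\mathcal H.$$
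*If $\mu$ and $\nu$ are constant, this holds with $M_1$ in place of $\lambda_N$.*

*Proof.* In the constant case $\mathcal D^2p_j=0$ by (8), and the claim is clear. In general put $\lambda=\lambda_N$, and use the translation-invariant algebra norms
$$|f|_{l,\rho}=\sum_{|\mathbf j|\le l}\frac{\rho^{|\mathbf j|}}{\mathbf j!}\|\partial^{\mathbf j}f\|_\infty .$$
For $\rho'<\rho$ they satisfy $|\partial_if|_{l-1,\rho'}\le(\rho-\rho')^{-1}|f|_{l,\rho}$. With $\rho_0=1/(2d\lambda)$, the components of $B$ and $\nabla W$ have $|\cdot|_{N-1,\rho_0}$-norm at most $4\lambda$.

By (8), after $i\ge1$ commutators we have a monomial $f_i(\epsilon x)S_\beta$ with $|\beta|\le Ci$, and $|f_1|_{N-1,\rho_0}\le C\epsilon\lambda$. The next function $f_{i+1}$ is
$$\big(W(y)-W(y-\epsilon\beta)\big)f_i(y)\qquad\text{or}\qquad f_i(y-\epsilon\gamma)e^{i\epsilon\Phi'}-f_i(y)e^{i\epsilon\Phi''},$$
where $\gamma\in\Gamma_0$ and $\Phi',\Phi''$ are averages of translates of $\pm\frac12\gamma\cdot B\beta$.

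Since $\epsilon\lambda n\le1$, the functions $W(y)-W(y-\epsilon\beta)$, $e^{i\epsilon\Phi'}-1$ and $e^{i\epsilon\Phi''}-1$ have norm at most $C\epsilon\lambda n$. The difference $f_i(y-\epsilon\gamma)-f_i(y)$ gains the same factor if we lower $l$ by $1$ and $\rho$ by $\rho_0/n$. After $n-1$ such steps, $\|f_n\|_\infty\le(C\epsilon\lambda n)^n$. Finally, $n^n\le e^nn!$, and the exponential weight contributes at most $e^{Cn}$. ∎

We have $\mathcal DV=0$. So Leibniz' rule gives $\|\mathcal D^nF_z\|_*\le(C\epsilon\lambda_N)^nn!$ from $\mathcal H_1$ to $\mathcal H_{-1}$, for $1\le n\le N$. Applying $\mathcal D^n$ to $F_zR_z=1$ shows that $v_n=\max\|\mathcal D^nR_z\|_*/n!$ satisfies
$$v_n\le C\sum_{l=1}^n(C\epsilon\lambda_N)^lv_{n-l}.$$
Hence $v_n\le C(C'\epsilon\lambda_N)^n$.

Take $\kappa=C_0\epsilon\lambda_N$ with $C_0$ large, and for $0\le j\le N$ put
$$\|T\|_{(j)}=\max_{0\le n\le N-j}\ \max_{\mathcal D^n}\ \frac{(n+j+1)^2}{(n+j)!\,\kappa^{n+j}}\|\mathcal D^nT\|_* .$$
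Then $F_z$, $R_z$ and $\hat\nu$ have $(0)$-norm at most $C$. Moreover,
$$\|\mathcal DT\|_{(j+1)}\le\|T\|_{(j)},\qquad\|TT'\|_{(i+j)}\le C\|T\|_{(i)}\|T'\|_{(j)}.\tag{9}$$
The second inequality follows from Leibniz' rule together with
$$\binom nl\le\binom{n+i+j}{l+i},\qquad\sum_{l=0}^s\frac1{(l+1)^2(s-l+1)^2}\le\frac C{(s+1)^2}.$$
By (7) and (9), $\|\Omega_0\|_{(0)}\le C$ from $\mathcal H$ to $\mathcal H_1$, and $\|\Theta\|_{(1)}\le C$ on $\mathcal H_1$.

*Step 4. The almost invariant subspace.* If $Z=\Omega_0'Z\Omega_0$, then $\Omega=\Omega_0+Z$ is idempotent, and
$$(1-\Omega)H_\epsilon\Omega=\Theta\Omega_0+\Omega_0'[H_\epsilon,Z]\Omega_0+Z\Theta Z.\tag{10}$$
For $Y=\Omega_0'Y\Omega_0$ put
$$U=\oint R_z\hat\nu YR_z,\qquad\mathcal IY=\Omega_0'U\Omega_0 .$$
Since $\Omega_0Y=0$ and $Y\Omega_0=Y$,
$$\oint[F_z,R_z\hat\nu YR_z]=\hat\nu Y\bar R-\Omega_0Y=Y+[\hat\nu,Y\bar R].$$
Therefore $\Omega_0'[H_\epsilon,\mathcal IY]\Omega_0=Y+\mathcal NY$, where
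$$\mathcal NY=\Omega_0'\Big([\hat\nu,Y\bar R]+\oint[G_z,R_z\hat\nu YR_z]+[U,\Theta]\Big)\Omega_0 .$$
For operators from $\mathcal H$ to $\mathcal H_1$, (9) gives $\|\mathcal IY\|_{(j)}\le C\|Y\|_{(j)}$ and $\|\mathcal NY\|_{(j+1)}\le C\|Y\|_{(j)}$.

Define recursively
$$Y_1=-\Theta\Omega_0,\qquad Z_j=\mathcal IY_j,\qquad Y_{j+1}=-\mathcal NY_j-\sum_{i=1}^{j-1}Z_i\Theta Z_{j-i}.$$
These operators lie in $\epsilon\mathcal A$ and do not depend on $N$. For $j\le N$, the numbers $\|Y_j\|_{(j)}$ are majorized by the Taylor coefficients of the solution of $f=Cw(1+f+f^2)$ that is holomorphic near $w=0$. So $\|Y_j\|_{(j)}\le C^j$. Taking $N=j$, we obtain
$$\|Y_j\|_*+\|Z_j\|_*\le(C_1\epsilon)^jM_j\qquad\text{whenever }\epsilon j\lambda_j\le1.\tag{11}$$

We may assume $C_1\ge2$. Put $w_j=M_j(2C_1\epsilon)^j$, and let $N=N(\epsilon)\ge1$ minimize $w_N$. Then $N\to\infty$ as $\epsilon\to0$. For small $\epsilon$, log-convexity gives
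$$1=w_0\ge w_1\ge\dots\ge w_N,\qquad w_iw_{N-i}\le w_N.$$
From $w_N\le1$ and $N!\ge(N/e)^N$ we get $\epsilon N\lambda_N\le1$. So for all $j\le N$ the left side of (11) is at most $2^{-j}w_j$.

Set $Y=\sum_{j<N}Y_j$, $Z=\mathcal IY$ and $\Omega=\Omega_0+Z$. By (10) and the recursion,
$$(1-\Omega)H_\epsilon\Omega=-Y_N+\sum_{i,j<N,\ i+j\ge N}Z_i\Theta Z_j .$$
In this sum $w_iw_j\le w_iw_{N-i}\le w_N$. Hence
$$\|(1-\Omega)H_\epsilon\Omega\|\le Cw_N\le r(C'\epsilon).\tag{12}$$
In the gapped case, Lemma 2 allows us to run Steps 3 and 4 with $n!M_1^n$ in place of $M_n$. The right side of (12) is then at most $e^{-c/\epsilon}$.

For fixed $n$ we have $\sum_{n\le j<N}\|Y_j\|_*\le w_n=O(\epsilon^n)$. So $Y\in\epsilon\mathcal A$ by Lemma 1(b), and $\Omega-\Omega_0\in\epsilon\mathcal A$. Since $(p^2+V)R_z=1+(\hat\mu+z\hat\nu)R_z$, we also have
$$(p^2+V)\Omega\in\mathcal A,\quad\text{with leading part }e_y^*H_0\Pi_0e_y.\tag{13}$$
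In particular, $\Omega$ maps the space $\mathcal H^\infty$ of rapidly decreasing $L^2$ functions into the domain of $H_\epsilon$, and (12) holds on that space by density.

*Step 5. The isometry and the symbol.* Let $\Pi$ be the orthogonal projection onto the range of $\Omega$. Then $\Pi(1+\Omega-\Omega^*)=\Omega$, and $\Omega-\Omega^*\in\epsilon\mathcal A$. So $\Pi\in\mathcal A$, with leading part $e_y^*\Pi_0e_y$.

In Case I put $\hat q=\operatorname{Op}(q)$. The formula
$$q_\epsilon=\tfrac12+(\hat q-\tfrac12)\big(1+4(\hat q^2-\hat q)\big)^{-1/2}$$
shows that $q_\epsilon\in\mathcal A$, with leading part $q$.

By §2 there is an operator $J:\mathcal K\to\mathcal H$ that commutes with the $T_\gamma$, preserves the spaces $\mathcal E^n$, and satisfies $J^*J=q$ and $JJ^*=\Pi_0$. Put $J(y)=J$ in Case I and $J(y)=e_y^*Je^{ia(y)\cdot Q}$ in Case II. Then
$$\tilde P=\Pi\;\Sigma\big(J(\epsilon\alpha)\hat\chi\big)\,q_\epsilon$$
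lies in $\mathcal A$, with leading part $J(y)$. Consequently $\tilde P^*\tilde P-q_\epsilon$ and $\tilde P\tilde P^*-\Pi$ lie in $\epsilon\mathcal A$. Define
$$P=P_\epsilon=\tilde P\,(1+\tilde P^*\tilde P-q_\epsilon)^{-1/2}\in\mathcal A .$$
Then $P^*P=q_\epsilon$. The projection $PP^*\le\Pi$ is within $O(\epsilon)$ of $\Pi$, so it equals $\Pi$. Lemma 1(a) gives the second estimate in (4).

Put $H_{\rm eff}=P^*H_\epsilon P$. Since $P=\Omega P$ and $(1-\Pi)\Omega=0$,
$$H_\epsilon P-PH_{\rm eff}=(1-\Pi)(1-\Omega)H_\epsilon\Omega P .$$
So (12) gives the first estimate in (4), and its improvement in the gapped case.

The map $P$ takes $q_\epsilon\mathcal K^\infty$ onto $\Pi\mathcal H^\infty$. By (13) it transforms $H_{\rm eff}$ into a bounded perturbation of $\Pi W(\epsilon x)\Pi$. The latter is essentially self-adjoint on $\Pi\mathcal H^\infty$, because $[W(\epsilon x),\Pi]$ is bounded.

It remains to find $h$. By (13) and Lemma 1(c),
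$$T^{(0)}:=H_{\rm eff}-q_\epsilon\operatorname{Op}(W)q_\epsilon=P^*(p^2+V)P+P^*[\hat W,P]q_\epsilon\in\mathcal A .$$
Its leading part commutes with all $e^{-ik\cdot\gamma}$, so it is multiplication by a Hermitian function $h_0(y,k)=qh_0q$. This function is in $C_b^\infty$, because the $y$-derivatives of a leading part have bounded iterated commutators with $X|_{\epsilon=0}$. For a single band it is a scalar times $q$, and we let $h_0$ be that scalar. By (13) it then equals $E_m(k+a(y))$.

Now $T^{(1)}=\epsilon^{-1}(T^{(0)}-q_\epsilon\operatorname{Op}(h_0)q_\epsilon)$ is self-adjoint, lies in $\mathcal A$, and equals $q_\epsilon T^{(1)}q_\epsilon$. Repeating the argument produces $h_1,h_2,\dots$, which are scalar for a single band.

Let $h'$ be a Borel sum of $\sum\epsilon^jh_j$. By Lemma 1(d), $T^{(0)}-q_\epsilon\operatorname{Op}(h')q_\epsilon=\operatorname{Op}(h'')$ with $h''\sim0$. This operator is unchanged when multiplied by $q_\epsilon$ on both sides. The Hermitian part of $h'+h''$ is the required symbol. ∎

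**Remark 1.** *A rescaling such as (3) is unavoidable. Suppose that $P'$ is unitary from $L^2(\mathbb T;\mathcal V)$ onto the range of $P_\epsilon$, with all $x_jP'-P'Q_j$ bounded. Then $P_\epsilon^*P'$ is unitary and intertwines $Q$ with $X$ up to bounded operators. By the min-max principle, $\sum Q_j^2$ and $\sum X_j^2$ have the same Weyl asymptotics, which forces $\det\sigma=1$. For $d=2$, however, $\det\sigma=1-\epsilon\theta_{12}b_{12}$.*

## 4. Optimality of the Remainder

In this section $A=0$. Then $\Omega_0=\Pi_0$, so $P_\epsilon P_\epsilon^*=\Pi_0+O(\epsilon)$. We show that no subspace near the range of $\Pi_0$ does essentially better, whatever form the effective Hamiltonian has.

**Theorem 2.** *Let Assumption A hold, and let $M_n$ be any sequence as in §3. Suppose that* (i) *the bands are overlapping, or* (ii) *$d=1$. Then there are a bounded $W$ satisfying Assumption F and constants $\delta,c,C>0$ with the following property for all small $\epsilon$.*

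*Let $P$ be an isometry from any Hilbert space into $\mathcal H$ with $\|PP^*-\Pi_0\|\le\delta$. Let $H'$ be a self-adjoint operator on that space whose domain $P$ maps into the domain of $H_\epsilon$. Then $\eta=\|H_\epsilon P-PH'\|$ satisfies*
$$\eta\ge r(c\epsilon)\ \text{ in case (i)},\qquad \eta\ge e^{-C/\epsilon}\ \text{ in case (ii)}.$$

**Proof.** Duhamel's formula gives, for $H=H_\epsilon$ and all real $t$,
$$\|(1-\Pi_0)e^{-itH}\Pi_0\|\le2\delta+|t|\eta.\tag{14}$$
The $T_\gamma$ commute with $H_0$ and $\Pi_0$. By strong convergence of propagators, (14) therefore also holds for $H=H_0+U$, whenever $U$ is a locally uniform limit of $\Gamma$-translates of $W(\epsilon\,\cdot)$. We choose $W$ with many such limits.

Fix $g_0\ge1$ and let
$$\mathcal P=\{(g,\xi):0\le g\le g_0,\ \ g|\xi|^n\le M_n\text{ for all }n\ge1\}.$$
Take a sequence $(g_j,\xi_j)$ in $\mathcal P$ that accumulates at every point of $\mathcal P$. Take also disjoint balls $O_j$ of radius $j$ and a Gaussian $\phi$ of integral one. Put
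$$W_*(y)=\sum_jg_j\cos(\xi_j\cdot y)\,(1_{O_j}*\phi)(y).$$
For a derivative $\partial^n$ of order $n$,
$$\sum_j|\partial^n(1_{O_j}*\phi)|\le\|\partial^n\phi\|_{L^1}\le C^nn!.$$
Since $M_l\,(n-l)!\le M_n$, it follows that $|\partial^nW_*|\le g_0(1+C)^nM_n$. Hence $W(y)=W_*(y/C_2)$ satisfies Assumption F for large $C_2$.

Translating toward the centres of the balls, we obtain as limits the potentials
$$U(x)=g\cos(\xi\cdot x+\varphi),\qquad(g,C_2\xi/\epsilon)\in\mathcal P,\quad\xi\ne0,\tag{15}$$
each for some phase $\varphi$. If $\xi\cdot\gamma\notin2\pi\mathbb Q$ for some $\gamma\in\Gamma$, further translations and limits give every phase. Any $\xi\neq0$ is a limit of such vectors $s\xi$ with $s\uparrow1$. So (14) holds for all the potentials (15), with arbitrary $\varphi$.

(i) There are Bloch waves $\psi,\psi'$ of the same energy, with mean square one, such that $\psi$ belongs to a band in $I$ and $\psi'$ to a band outside $I$. By Assumption A their quasi-momenta $k,k'$ differ in $\mathbb T$.

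The product $\overline{\psi'}\psi$ is $e^{i(k-k')\cdot x}$ times a periodic function, which is not identically zero by unique continuation. So for some $\xi\in k'-k+\Gamma^*$ and some $\varphi$, the mean of $\overline{\psi'}\psi\cos(\xi\cdot x+\varphi)$ has modulus $\rho>0$. In (15) take this $\xi$ and $\varphi$, and $g=r(\epsilon/(C_2|\xi|))$.

Multiply $\psi$ and $\psi'$ by $n^{-d/2}f(x/n)$, where $f\in C_0^\infty$ has $L^2$ norm one. This gives Weyl sequences $\psi_n,\psi'_n$ for $H_0$ at the same energy, with $(1-\Pi_0)\psi_n\to0$ and $\Pi_0\psi'_n\to0$. The first-order Dyson expansion gives, for $t>0$,
$$\liminf_n|\langle\psi'_n,e^{-it(H_0+U)}\psi_n\rangle|\ge\rho gt-(gt)^2/2 .$$
Take $t=\rho/g$ and $\delta=\rho^2/8$. Then (14) yields $\eta\ge\rho g/4\ge r(c\epsilon)$.

(ii) To simplify notation let $\Gamma=\mathbb Z$, and put $\ell=\lceil2\pi C_2g_0/\epsilon\rceil$. Then (14) holds for
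$$H(g)=H_0+g\cos(2\pi x/\ell),\qquad0\le g\le g_0 .$$
By continuity in the Floquet multiplier, it also holds in the fibre defined by $\psi(x+\ell)=i\psi(x)$. We work in that fibre.

There the eigenvalues are simple and are the zeros of Hill's discriminant. Between consecutive zeros the discriminant reaches $\pm2$; see [14, §XIII.16]. By Gronwall's inequality its derivative is at most $e^{C\ell}$ on bounded sets of energies. The first $m'\ell$ eigenvalues stay in a bounded set. So each of them is at distance at least $\Delta=e^{-C\ell}$ from all other eigenvalues.

Let $\psi_j(g)$, $(m-1)\ell<j\le m'\ell$, be the normalized eigenfunctions. The numbers $\|\Pi_0\psi_j(g)\|^2$ are continuous in $g$ and equal $1$ at $g=0$. We claim that one of them is less than $1/2$ at $g=g_0$, if $g_0$ is large. In proving this claim, constants are independent of $g\ge1$ and $\ell$.

Dirichlet test functions on an interval of length $\ell g^{-1/4}$ centred at $\ell/2$ show that the eigenvalues in question are at most $-g+Cg^{1/2}$. Hence
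$$\int_0^\ell(1+\cos(2\pi x/\ell))|\psi_j|^2dx\le Cg^{-1/2}.$$
So $\psi_j$ has mass at most $Cg^{-1/4}$ outside the concentric interval $O$ of length $\ell g^{-1/8}$. The range of $\Pi_0$ is spanned by $|I|\ell$ orthonormal Bloch waves bounded by $C\ell^{-1/2}$, so $\operatorname{tr}(1_O\Pi_0)\le C|O|$. Therefore
$$\sum_j\|\Pi_0\psi_j\|^2\le2\operatorname{tr}(1_O\Pi_0)+C\ell g^{-1/4}\le C\ell g^{-1/8}.$$
This is less than $\ell/2$ for large $g_0$, which proves the claim.

Thus for some $g$ there is an eigenfunction $\psi=\psi_j(g)$, with eigenvalue $E$, such that $\|\Pi_0\psi\|^2=1/2$. The vector $v=\Pi_0\psi-\psi/2$ is orthogonal to $\psi$ and has norm $1/2$. Moreover,
$$\|[e^{-itH(g)},\Pi_0]\psi\|^2=\|(e^{-it(H(g)-E)}-1)v\|^2 .$$
By the spectral theorem, the mean of this quantity over $0\le t\le2/\Delta$ is at least $1/4$. On the other hand, (14) for $\pm t$ bounds the norm of the commutator by $2\delta+|t|\eta$. With $\delta=1/8$ we obtain $\eta\ge\Delta/8$. ∎

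**Remark 2.** *Both lower bounds occur in the setting of [4]. Take $d=3$, $\omega=0$, $V=\sum_jv(x_j)$ and $I=\{1\}$, where the first gap of $-\partial^2+v$ is open. The lowest band is simple and its bundle is trivial. It is overlapping if that gap is at most twice the width of the first band of $-\partial^2+v$, and then* (i) *applies. Otherwise it is gapped, and the bound in* (ii) *holds with $W=W(y_1)$, because the left side of (14) equals its one-dimensional counterpart.*

**Remark 3.** *We do not determine the best constants $c$ and $C$. Also, (4) holds for the particular symbol constructed in §3. We do not estimate the growth of $h_j$ in $j$, and so make no claim of exponential accuracy for truncations of its expansion.*

## 5. Relations with Previous Work

For trivial bundles, effective Hamiltonians to all orders are due to Panati, Spohn and Teufel [13] and to Dimassi, Guillot and Ralston [4]. De Nittis and Lein [3] replaced bounded vector potentials by bounded magnetic fields.

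Freund and Teufel [5] treated nontrivial bundles for $d=2$, with bounded potentials and a gauge condition on $A$. Quantization by a connection on the Bloch bundle, as in (2), is their idea. They obtained the almost invariant subspace for linear $A$ too, but not the unitary map to the reference space, and they suggested that their theorem should extend to that case. Case II provides the extension for a single band, and Remark 1 shows that the position operator has to be changed.

The variables (3) satisfy
$$[X_j,X_l]=i(\sigma^{-2}\theta)_{jl},\qquad[X_j,K_l]=i(\sigma^{-2})_{jl},\qquad[K_j,K_l]=i\epsilon(b\sigma^{-2})_{jl}.$$
These are the brackets underlying the semiclassical equations of Sundaram and Niu [16], for constant curvature and field. The factor $\det\sigma$ is the change in the density of states given by Středa's formula. The space $\mathcal K$, with the commuting actions of $e^{-i\gamma\cdot K}$ and $\tau_\alpha$, is a Heisenberg module in the sense of Connes and Rieffel [15]. A Chern-number-dependent renormalization of the flux appears in the work of Wilkinson [17].

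Two recent papers are close to Case I. Cornean, Helffer and Purice [1] use Parseval frames to represent a nontrivial group of bands by magnetic matrices, which corresponds to our use of $q$. Their weak magnetic fields need not vary slowly, so their results are not contained in ours, but their errors are of order $\epsilon$ or $\epsilon^2$. Cornean, Peluso and Thorn [2] construct almost invariant subspaces with error $O(\epsilon^\infty)$ for two-dimensional lattice models in constant fields.

Exponential estimates by optimal truncation are classical for the time-adiabatic theorem; see Joye and Pfister [7] and, for Gevrey classes, Nenciu [10]. That theory applies to a crystal in a constant electric field, for which see also [9]. Nenciu and Sordoni [12] proved semiclassical exponential estimates for Klein–Gordon systems with analytic potentials. Steps 3 and 4 follow this tradition, and the splitting in Step 2 makes it available for general fields and overlapping bands.

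The parametrix built from local gauges in Step 2 is a form of Nenciu's gauge-invariant perturbation theory [11]. The exponential lower bound on one-dimensional level spacings used in §4 is of the kind proved by Kirsch and Simon [8].
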